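# Sparse spanners beyond the complete geometric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much harder it is to span a geometric graph than its underlying unweighted graph. Suppose every induced subgraph of an n-vertex graph has a k-hop spanner, k ≥ 3, with σ edges per vertex. Then every placement of the graph in ℝ^d, or in a doubling metric, has a (k+ε)-spanner with O(σn log log n) edges. The factor log log n is necessary, even on the real line. It disappears for classes closed under edge contraction. In particular, every geometric string graph has an O(1)-spanner with O(n) edges. For every hereditary class, two clusters on a line are the worst case up to polylogarithmic factors. Finally, every planar point set has a (1+ε)-spanner with O(n) edges that tolerates the failure of any convex region. This improves the O(n log n) bound of Abam, de Berg, Farshi and Gudmundsson to the optimum.

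## 1. Introduction

A *geometric graph* G has distinct points of a metric space as vertices, and each edge uv has length |uv|. A subgraph is a *t-spanner* if it joins the ends of every edge uv of G by a path of length at most t|uv|. It is a *k-hop spanner* if it joins them by a path with at most k edges.

Throughout, 0 < ε < 1 and logarithms are binary. The metric has doubling dimension at most D, where D ≥ 1. For ℝ^d one can take D = O(d). A class of graphs is *hereditary* if it is closed under taking induced subgraphs.

### Previous results

Complete geometric graphs have (1+ε)-spanners with O(n) edges. Arbitrary geometric graphs have t-spanners with n^{1+O(1/t)} edges [2], and may need n^{1+Ω(1/t)} [12].

Bose, Carmi, Couture, Maheshwari, Morin and Smid [4] studied complete multipartite graphs. They obtained stretch 5+ε with O(n) edges and stretch 3+ε with O(n log n) edges. Using two tiny clusters, they showed that stretch below 3 can require quadratically many edges. Fung and Tóth [10] recently obtained stretch 3+ε with O(n) edges.

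Bose et al. closed by asking about other families of geometric graphs. The known answers treat one family at a time. For example, ball intersection graphs, weighted by the distances between centers, have linear-size (1+ε)-spanners [11]. Much more is known about *unweighted* hop spanners [6–9].

There are two standard ways to pass from unweighted to weighted spanners.

- Treating each length scale separately loses a factor log Φ, where Φ is the spread of the points. This is not bounded in terms of n.
- Contracting short edges, as in [14, 16], avoids that loss. However, the contracted graphs may leave the class. Subdivided graphs are sparse, yet they contract to arbitrary graphs.

Another family of non-complete graphs arises from faults. Let G ⊖ F be the graph left after deleting all vertices and straight-line edges that meet a region F ⊂ ℝ². Abam, de Berg, Farshi and Gudmundsson [1] considered the complete graph K on n points. They constructed a graph H with O(n log n) edges such that H ⊖ F is a (1+ε)-spanner of K ⊖ F for every convex F. They obtained O(n) edges in special cases, such as convex position, or by adding Steiner points. To my knowledge, O(n log n) has remained the best general bound; see also [3].

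### New results

The following purely combinatorial condition abstracts the two-cluster example of [4].

**Definition.** Let t be an odd positive integer and h ≥ t. A graph G is *(t,h,σ)-cut-sparse* if the following holds for all disjoint vertex sets A and B. Some subgraph of G[A∪B] with at most σ|A∪B| edges joins the ends of every A–B edge of G by a path that has at most h edges, of which at most t run between A and B.

Such a path crosses an odd number of times. So if every induced subgraph of G has a k-hop spanner with at most σ edges per vertex, then G is (t,k,σ)-cut-sparse, where t is the largest odd integer not exceeding k.

For n ≥ 2 and σ ≥ 2 put

$$\Lambda_t=\begin{cases}\log\left(2+\dfrac{\log n}{\log\sigma}\right)&\text{if } t\ge 3,\\[2mm] \log n&\text{if } t=1.\end{cases}$$

**Theorem 1 (transfer).** If an n-vertex geometric graph is (t,h,σ)-cut-sparse, then it has a (t+ε)-spanner with (h/ε)^{O(D)} σnΛ_t edges.

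For t ≥ 3 the loss Λ_t is O(log log n), and it is O(1) when σ = n^{Ω(1)}. This dependence on n and σ is optimal.

**Theorem 2 (lower bound).** Let t ≥ 3, let σ ≥ 2 be an integer, and let n ≥ σ^{12t}. There is an n-vertex geometric graph on the real line such that:

- every induced subgraph has a 3-hop spanner with at most σ+7 edges per vertex;
- every t-spanner has Ω(σnΛ_3 / log t) edges.

**Theorem 3 (no loss under contraction).** Let 𝒢 be a hereditary class closed under edge contraction. Suppose all its graphs with at most n vertices are (t,h,σ)-cut-sparse. Then every n-vertex geometric graph from 𝒢 has a (t+ε)-spanner with (h/ε)^{O(D)} σn edges.

The next theorem applies to every hereditary class. Its proof shows that cut-sparsity is necessary as well as sufficient, up to logarithmic factors.

**Theorem 4 (the line is the worst case).** Let 𝒢 be hereditary, let n ≥ 4, let s ≥ 1 be real, and let t be the largest odd integer not exceeding s. Suppose that, for all m ≤ n, every placement on the line of an m-vertex graph from 𝒢 has an s-spanner with at most σm edges. Then every n-vertex geometric graph from 𝒢 has a (t+ε)-spanner with

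$$\sigma n\,(t\log n/\varepsilon)^{O(D)}$$

edges. If all graphs in 𝒢 are bipartite, the bound improves to (t/ε)^{O(D)} σnΛ_t.

Thus, for any hereditary class, consider the infimum of the stretch factors attainable with n·polylog n edges. If it is finite, it is an **odd integer**, and it is the same in every fixed dimension. The threshold 3 found in [4] is one instance.

**Corollary 5.** Fix ε and D. The following bounds hold for an arbitrary placement of the vertices. For intersection graphs, the placement need not be related to the intersecting objects.

| Underlying graph | Stretch | Edges |
|---|---|---|
| string graph | O(1) | O(n) |
| string graph, or any graph excluding a fixed induced minor | 3+ε | O(n log³ n) |
| intersection graph of axis-parallel rectangles, or of fat objects in fixed dimension | 3+ε | O(n log n log log n) |
| intersection graph of pseudodisks | 1+ε | O(n log² n) |
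| complete multipartite graph | 3+ε | O(n) |

The last row recovers the linear bound of [10] in all doubling metrics, with a worse dependence on ε.

**Theorem 6 (convex faults).** Every set of n points in ℝ² supports a graph H with O(ε^{-2} log(2/ε) · n) edges such that H ⊖ F is a (1+ε)-spanner of K ⊖ F for every convex set F.

**Methods.** Separating scales and merging clusters are standard [14, 16], as are the greedy spanner [2] and merging by coin flips. Theorem 3 follows that pattern.

The new point in Theorem 1 is that cut-sparsity is applied to the *uncontracted* graph, so a cluster must pay for all its vertices. We do this only when the cluster's size can be raised from s to σs^{3/2}. In every other case a greedy 3-spanner is cheap.

Theorem 6 is independent of the others. It charges edges to points that leave a convex hull.

## 2. Proof of Theorem 1

### Scales and clusters

Put δ = ε/(12h). Sort the edges into buckets of lengths [(1+δ)^j, (1+δ)^{j+1}). Group the buckets by the residue of j modulo

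$$J=\lceil\log_{1+\delta}(50/\delta)\rceil=O(\delta^{-2}).$$

We span each residue class separately and take the union of the J results.

Fix a class. Its nonempty buckets are E_1, E_2, …, where the edges of E_i have lengths in [L_i, (1+δ)L_i) and L_{i+1} ≥ 50L_i/δ.

We build a subgraph H in rounds and maintain a partition of the vertices into *clusters*. Initially H is empty and the clusters are singletons. The invariant is:

> **(I)** Before round i, any two vertices of a cluster are at distance at most δL_i in H.

Consider round i and write L = L_i. By (I), every edge of E_i joins two different clusters. Let Γ be the graph on the clusters in which two are adjacent if an edge of E_i joins them. To *lift* an edge of Γ means to add one such edge to H.

For a cluster C, let r(C) be the number of other clusters that have size at least |C| and lie within distance 2 of C in Γ. Call C *heavy* if

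$$r(C)\ge\sigma\sqrt{|C|}\quad(\text{when }t\ge3),\qquad r(C)\ge1\quad(\text{when }t=1),$$

and *light* otherwise. Define the *charge* of C by

$$c(C)=\begin{cases}\sigma|C|&\text{if } C\text{ is heavy},\\ r(C)&\text{if } C\text{ is light}.\end{cases}$$

Let c_i be the total charge in round i.

Two clusters with r = 0 are at distance at least 3 in Γ. So the non-isolated clusters with r = 0 can choose distinct neighbors, and these neighbors have r ≥ 1. Every cluster with r ≥ 1 has charge at least 1. Hence

$$\Gamma\text{ has at most }2c_i\text{ non-isolated vertices.}\tag{1}$$

### Step 1: edges with a light end

Scan the edges of Γ that have a light end. Keep an edge unless its ends are already joined by a path of at most three kept edges. Lift the kept edges.

Every edge of E_i with an end in a light cluster now has a replacement that uses at most three lifted edges and four paths between vertices of one cluster. Its length is at most (3+7δ)L. This suffices if t ≥ 3.

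If t = 1, the light clusters are pairwise at distance at least 3. The scanned edges therefore form a forest, and all are kept. The replacement has length at most (1+3δ)L.

To count the kept edges, let k_C be the number of light clusters joined to C by a kept edge. The kept graph has no 4-cycle, so two light clusters have at most one common neighbor in it. A pair that has one is counted by r of a smallest member of the pair. Therefore

$$\sum_C\binom{k_C}{2}\le\sum_{C\text{ light}}r(C)\le c_i .$$

Since $k\le1+\binom k2$, it follows from (1) that at most $\sum_C k_C\le 3c_i$ edges are kept.

### Step 2: edges between heavy clusters

Let U be the union of the heavy clusters. Choose a maximal (δL/2)-separated subset of U and assign each vertex of U to a nearest chosen point. This partitions U into *cells* of diameter at most δL.

For every two cells A and B joined by an edge of E_i, add to H the subgraph given by cut-sparsity.

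An edge inside A or B has length at most δL. An edge between them has length at most (1+3δ)L. So every edge of E_i between heavy clusters gets a replacement of length at most

$$t(1+3\delta)L+h\delta L\le(t+\varepsilon)L.$$

The chosen points of two paired cells are within 2L of each other. By the packing bound in doubling metrics, each cell occurs in δ^{-O(D)} pairs. This step therefore adds at most δ^{-O(D)} σ|U| ≤ δ^{-O(D)} c_i edges.

### Step 3: merging

Let N(C) be the ball of radius 2 about C in Γ. Let μ(C) be the total number of vertices in its clusters. Then μ(C) ≥ (1+r(C))|C|.

Scan the clusters in order of decreasing μ. Declare N(C) a *core* if it is disjoint from all earlier cores, and lift a breadth-first tree of it. A *unit* is either a core or a single cluster that lies in no core. The size of a unit is its number of vertices of G.

Every N(C) is a core or meets an earlier core. So every cluster C is within distance 2 of a unit of size at least μ(C).

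Each unit chooses as its *target* a largest unit within distance 2 of it, possibly itself. Each unit then flips a fair coin. A unit that shows tails, and whose target shows heads, joins its target. For each such join we lift a connecting path of at most two edges. The resulting groups of units are the new clusters.

This step has three properties.

1. Two vertices of a new cluster are joined using at most 4+2+4+2+4 = 16 lifted edges and 17 paths between vertices of one old cluster. The total length is less than 50L ≤ δL_{i+1}, so (I) is maintained.
2. At most two edges are lifted for each decrease by one in the number of clusters. Over all rounds, this step adds at most 2n edges.
3. Each old cluster C lies, with probability at least 1/4, in a new cluster of size at least (1+r(C))|C|.

### The total charge

It remains to bound the sum of the c_i. Put g(s) = 2 + log s / log σ, and define the increasing function

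$$\psi(s)=\begin{cases}4\sigma\left(\log g(s)-s^{-1/2}\right)&\text{if } t\ge3,\\ \sigma\log s&\text{if } t=1.\end{cases}$$

We claim that if |C| = s and s′ ≥ (1+r(C))s, then

$$\psi(s')-\psi(s)\ge c(C)/s.\tag{2}$$

This is trivial if r(C) = 0. Otherwise s′ ≥ 2s, which settles the case t = 1. For t ≥ 3 there are two cases.

- If C is heavy, then s′ ≥ σs^{3/2}, so g(s′) ≥ (3/2)g(s). The increase in ψ is at least 4σ log(3/2) ≥ σ = c(C)/s.
- If C is light, the increase is at least 4σ(1−2^{-1/2})/√s ≥ σ/√s ≥ r(C)/s.

This proves (2).

Let Ψ be the sum, over all vertices v, of ψ(size of the cluster of v). Clusters never shrink. By property 3 and (2), the expected increase of Ψ in round i is at least c_i/4. Fix coin flips that achieve at least this increase. Then

$$\sum_i c_i\le4n\bigl(\psi(n)-\psi(1)\bigr)\le16\,\sigma n\Lambda_t .$$

Each residue class therefore uses δ^{-O(D)} σnΛ_t edges. Summing over the J classes proves Theorem 1. ∎

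## 3. Proof of Theorem 3

Use the same δ, the same buckets and the invariant (I). Maintain in addition that every cluster is connected in G.

In round i, let G* be the graph obtained from all of G by contracting the clusters. It belongs to 𝒢. Let a_i be the number of non-isolated clusters of Γ.

Choose one representative vertex in each non-isolated cluster. Partition the representatives into cells of diameter at most δL, as in Step 2, and regard each cell as a set of vertices of G*. For every two cells joined by an edge of Γ, apply cut-sparsity in G*. For each edge obtained, add a corresponding edge of G. This adds δ^{-O(D)} σa_i edges.

The union of the clusters in one cell has diameter at most 3δL. So every edge of E_i gets a replacement of length at most

$$\bigl[t(1+7\delta)+3h\delta+(h+1)\delta\bigr]L\le(t+\varepsilon)L .$$

The three terms account for crossing edges, non-crossing edges, and paths between vertices of one cluster.

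A minimal edge cover of the non-isolated part of Γ consists of disjoint stars, each with at least two vertices. Lift these stars and merge each into one cluster. This preserves (I) and connectivity, and it adds fewer than n edges over all rounds.

The number of clusters drops by at least a_i/2 in round i. Hence Σ a_i ≤ 2n, and the theorem follows. ∎

## 4. Proof of Theorem 2

We stack layers of high girth at different length scales, so that a geometric spanner must keep every layer. Between the layers we insert complete joins. An induced subgraph either meets two parts of a join, which spans everything below it cheaply, or uses so few parts that the next layer is sparse on it.

### One layer

**Lemma 7.** Let g ≥ 3 and Δ ≥ 2 be integers. Put q = Δ², N = Δ^{3g} and M = Nq. There is a bipartite graph Z, each side of which consists of N groups of q nodes, such that:

1. Z has maximum degree at most Δ and at least ΔM/32 edges;
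2. identifying the nodes of each group gives a multigraph with no cycle of length at most g, and in particular no parallel edges;
3. every set of m ≤ 2N nodes spans at most 3m edges.

*Proof.* Include each of the M² possible edges independently with probability π = Δ/(8M). The number X of edges has mean λ = ΔM/8 ≥ 1, and E[X²] ≤ 2λ².

For 1 ≤ m ≤ 2N, put x = m/M ≤ 2/Δ². A set of m nodes contains at most m²/4 possible edges. So the probability that some such set spans at least 3m edges is at most

$$\binom{2M}{m}\left(\frac{em\pi}{12}\right)^{3m}\le\left(\frac{2e^4\Delta^3x^2}{96^3}\right)^m\le\left(\frac{4e^4}{96^3}\right)^m .$$

Summing over m shows that property 3 fails with probability less than 1/1000.

Call an edge *bad* if one of its ends has at least Δ other edges, or if it lies on a cycle forbidden by property 2. Condition on a given edge being present. By Markov's inequality, the first event has probability at most 1/4. The expected number of forbidden cycles through the edge is at most

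$$\sum_{\ell=2}^{g}N^{\ell-2}(q^2\pi)^{\ell-1}=\frac1N\sum_{\ell=2}^{g}\left(\frac{\Delta^3}{8}\right)^{\ell-1}\le\frac17 .$$

So the expected number of good edges is at least λ/2.

By Cauchy–Schwarz, outcomes that violate property 3 contribute at most (2λ²/1000)^{1/2} < λ/4 to this expectation. Some outcome therefore satisfies property 3 and has at least λ/4 good edges. Delete its bad edges. ∎

### The graph

Put g = ⌊3t⌋+1. Let B_0 be a single vertex. Given B_{i−1}, with p = p_{i−1} vertices, apply Lemma 7 with Δ = σp and define two graphs.

- **C_i** consists of q copies of B_{i−1}, called its *blocks*, together with all edges between different blocks. These are the *join edges*.
- **B_i** consists of 2N copies of C_i. Identify these copies with the groups of Z, and their blocks with the nodes of Z. For each edge of Z, add one edge between the corresponding blocks, called a *level-i link*.

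Since Z has maximum degree at most σp, we can choose the links so that each vertex meets at most σ of them at level i.

The graph B_i has p_i = 2Mp vertices and at least σp_i/64 level-i links. Moreover,

$$\sigma p_i=2(\sigma p_{i-1})^{3g+3}\le(\sigma p_{i-1})^{3g+4}.$$

Put

$$k=\left\lfloor\frac{\log(\log n/\log\sigma)}{\log(3g+4)}\right\rfloor .$$

Then p_k ≤ n. Since 3g+4 ≤ 12t and n ≥ σ^{12t}, we have k ≥ 1 and k = Ω(Λ_3 / log t).

Let G consist of ⌊n/p_k⌋ disjoint copies of B_k, padded with isolated vertices. The copies contain at least n/2 vertices, so G has at least kσn/128 links.

### Every t-spanner contains every link

Place B_i in an interval of length w_i recursively, starting with w_0 = 1.

Place the blocks of C_i in a row, with gaps of length (t+1)w_{i−1}. For a sufficiently large W_i > tw_{i−1}, place the N copies of C_i from one side of Z disjointly in [0, W_i], and those from the other side disjointly in [2W_i, 3W_i]. Put w_i = 3W_i. Place the components of G disjointly.

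A level-i link e has length between W_i and 3W_i. Consider any other path between its ends.

- If the path leaves the copy of B_i containing e, it uses a join edge or a link of a higher level. That edge alone is longer than tw_i ≥ t|e|.
- Otherwise, by property 2, the path uses at least g level-i links. Its length is at least gW_i > t|e|.

So every t-spanner contains e.

### Every induced subgraph has a sparse 3-hop spanner

Fix a vertex set U. Call a copy of some C_i *split* if U meets at least two of its blocks. The maximal split copies are disjoint.

In each maximal split copy, choose vertices x, y ∈ U in different blocks. Within this copy, join x to every vertex of U outside its block, and join y to every vertex of U in the block of x. This is a tree of join edges with hop diameter at most 3.

These trees have at most |U| edges in total. They span every edge of G[U] that lies inside a split copy, which includes all join edges.

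Add all remaining links of G[U]. Each is a level-i link of some copy Y of B_i that is not contained in a split copy. There are two kinds.

*Links with an end in a split copy of C_i.* That copy is then a maximal split copy. A vertex lies in at most one maximal split copy and has at most σ links of the corresponding level. So there are at most σ|U| such links.

*Links with both ends in unsplit copies of C_i.* Let m_Y be the number of copies of C_i in Y that meet U. In each unsplit one, U meets exactly one block. By property 3, Y has at most 3m_Y links of this kind, and it has none if m_Y ≤ 1.

The copies that meet U form a forest under inclusion, with at most |U| leaves. In such a forest, the nodes with at least two children have at most 2|U| children in total. So there are at most 6|U| links of the second kind.

The total is at most (σ+7)|U|. ∎

## 5. Proofs of Theorem 4 and Corollary 5

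**Proof of Theorem 4.** Let G ∈ 𝒢 have n vertices, and let A and B be disjoint vertex sets. Place A in [−η, 0] and B in [1, 1+η], where s(1+2η) < t+2.

In an s-spanner of this placement of G[A∪B], the replacement of an A–B edge crosses fewer than t+2 times. By parity, it crosses at most t times. Hence G is (t,∞,σ)-cut-sparse.

If G is bipartite, take A and B to be the two sides of an arbitrary induced subgraph. Every edge then crosses, so we obtain a t-hop spanner. Theorem 1 with h = t gives the bipartite bound.

In general we must bound the number of non-crossing edges. We use the standard low-diameter decomposition [15]: the vertices of a graph with at most n vertices can be split into at most 1+log n classes, each inducing components of radius at most log n.

To build one class, grow a breadth-first ball in the remaining graph until the next layer would less than double it. Put the ball in the class, set that layer aside, remove both, and repeat. At least half the vertices enter the class. Recurse on those set aside.

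Apply this decomposition to G[A] and to G[B], obtaining classes A_a and B_b. Take a breadth-first tree of each component of each class. For every pair (A_a, B_b), also take the subgraph given by (t,∞,σ)-cut-sparsity. In total this is O(σ log n)·|A∪B| edges.

An edge between A_a and B_b has a replacement in G[A_a∪B_b] with at most t crossing edges. Each of its at most t+1 non-crossing stretches lies in one component, and can be replaced by at most 2 log n tree edges.

So G is (t, O(t log n), O(σ log n))-cut-sparse, and Theorem 1 applies. ∎

**Proof of Corollary 5.** String graphs form a hereditary class closed under contraction [6]. Davies [9], and independently Chang, Conroy, Tan and Zheng [7], proved that every string graph has a planar graph on the same vertex set whose distances agree with its own up to absolute constant factors. Replacing each planar edge by a shortest path of the string graph gives an O(1)-hop spanner with O(n) edges. Theorem 3 gives the first row.

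Chan and Huang [6] construct 3-hop spanners with O(n log³ n) edges for string graphs. Their proof uses only that every induced subgraph with m edges has a balanced separator of size O(√m). Korhonen and Lokshtanov [13] prove that separator bound for graphs excluding a fixed induced minor. Such classes are hereditary and closed under contraction, so Theorem 3 gives the second row.

Chan and Huang also construct hop spanners with O(n log n) edges that have 3 hops for axis-parallel rectangles and fat objects, and 2 hops for pseudodisks. These classes are hereditary. Theorem 1, with t = 3 and t = 1 respectively, gives the next two rows.

Complete multipartite graphs are closed under contraction, because contracting an edge creates a vertex adjacent to all others. The tree used in Section 4 is a 3-hop spanner of such a graph whenever it has at least two parts. Theorem 3 gives the last row. ∎

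## 6. Proof of Theorem 6

Let P be the point set. As in [1], it is enough to prove:

> **(H)** For every closed half-plane Π and all p, q ∈ P∩Π, the graph H contains a path from p to q inside Π of length at most (1+ε)|pq|.

To see this, replace a convex fault F by the convex hull of one of its points on each deleted vertex and edge of K. This compact set deletes exactly the same vertices and edges. Every surviving segment pq is strictly separated from it by a line, so the path given by (H) survives.

Call a direction u *generic* if ⟨u,·⟩ is injective on P. In proving (H) we may assume that Π = {x : ⟨u,x⟩ ≥ c} with u generic, since such a half-plane can be chosen with the same intersection with P.

### Construction

Scale P to have diameter less than 1/3. Following Chan [5], use three quadtrees, with half-open square cells of sides 1, 1/2, 1/4, …, shifted by (j/3, j/3) for j = 0, 1, 2.

Any two distinct points p and q lie in a common cell of side at most 6|pq| in one of these trees. Indeed, choose a side length ℓ with 3|pq| < ℓ ≤ 6|pq|. Parallel lines of the three grids of side ℓ are at least ℓ/3 apart. So at most one grid separates p from q in each coordinate, and some grid does not separate them.

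Put δ = ε/6 and m = ⌈log(9/δ)⌉. The *pieces* of a cell C are the nonempty sets P∩C′, where C′ ranges over the subcells m levels below C. Different pieces of C have disjoint convex hulls.

A point a in a piece A is *active in C* if, for some generic u, it maximizes ⟨u,·⟩ over A but not over P∩C.

For every cell C of the three trees, every point a active in C, and every piece B of C not containing a, add the at most two edges from a to angularly extreme points b_1, b_2 of B. These are chosen so that, for each b ∈ B, the vector b−a is a nonnegative combination of b_1−a and b_2−a. They exist because a ∉ conv B.

This defines H.

### Stretch

Fix Π and use induction on |pq|. The case p = q is trivial.

Choose a cell C of side at most 6|pq| containing p and q. Its pieces have diameter at most δ|pq|. So p and q lie in different pieces A and B.

Let a and b maximize ⟨u,·⟩ over A and B respectively. Both lie in Π. By symmetry, assume ⟨u,a⟩ < ⟨u,b⟩. Then a is active in C.

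Since ⟨u, b−a⟩ > 0, one of the points b′ ∈ {b_1, b_2} also satisfies ⟨u, b′−a⟩ > 0. So ab′ is an edge of H inside Π.

Apply induction to the pairs p, a and b′, q. The resulting path has length at most

$$\bigl(1+2\delta+2\delta(1+\varepsilon)\bigr)|pq|\le(1+\varepsilon)|pq| .$$

This proves (H).

### Size

Fix one of the three trees. Let k_C ≤ 4^m be the number of pieces of C. A cell with at most one piece adds no edges. Over the levels in one residue class modulo m, the sum of k_C−1 over nonempty cells telescopes to at most n. Hence

$$\sum_{C:\,k_C\ge2}k_C\le2mn.\tag{3}$$

A point a active in C is a vertex of the convex hull of its piece A. There are two cases.

*Case 1: a is not a vertex of conv(P∩C).* Follow the cells containing a from small to large. Once a stops being a hull vertex, it never becomes one again. It is a hull vertex m levels below C, but not in C. So this case occurs for at most m cells per point, and it accounts for at most 2·4^m·mn edges.

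*Case 2: a is a vertex of conv(P∩C).* Some neighbor of a on this hull lies outside A. Otherwise, in any direction in which a maximizes over A, it would beat its hull neighbors and hence maximize over all of P∩C. That contradicts its being active.

So a is an end of a hull edge whose ends are separated by one of the fewer than 2·2^m lines that subdivide C. Each line separates the ends of at most two hull edges. There are therefore at most 8·2^m such points in C. Each adds at most 2k_C edges. By (3), this case accounts for O(2^m·mn) edges.

The total is O(4^m·mn) = O(ε^{-2} log(2/ε) · n). ∎

**Remark.** Theorem 6 has no analogue for complete bipartite graphs, for any fixed stretch t. Put n/2 red points within distance 1 of the origin, on the ray at angle 3π/4. Put blue points b_1, …, b_{n/2} at distances (3t)^j from the origin, at increasing angles in (0, π/2).

For each i, a half-plane fault removes exactly the b_j with j < i. Any indirect path from a red point to b_i then visits some b_j with j > i, and is too long. So all n²/4 edges are needed.

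## 7. Limits of the results

Theorem 1 is tight in n and σ for every fixed t ≥ 3, in the range covered by Theorem 2. I do not know whether the factor log n is necessary for stretch 1+ε. I have not optimized the dependence on ε, and I make no claims about construction time.
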